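\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Collinear triples and products in dense antichains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solymosi proved that a dense system of collinear triples between three mutually avoiding pointsets contains a tic-tac-toe. We give a short proof. The triples form an antichain in $[n]^3$, and by the pigeonhole principle a dense antichain contains a product of two dense antichains. A triangle in each factor gives the tic-tac-toe. The same product also yields Solymosi's density version of Jamison's theorem, without the Elekes--Szab\'o theorem.
\end{abstract}

\section{Introduction}

This note gives simpler proofs of two theorems of Solymosi \cite{So}. His main theorem, Theorem \ref{main} below, finds a $3\times3$ grid among the collinear triples of three well separated pointsets. The other, Theorem \ref{conic}, finds a conic in a convex pointset where many pairs have few directions. We derive both, in their density forms, from one counting lemma about antichains.

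Green and Tao \cite{GT} showed that a planar set with very few ordinary lines lies mostly on a cubic. Elekes conjectured that a cubic through at least ten of the points is already forced by $cn^2$ three-point lines (see \cite{ES}). Elekes and Szab\'o \cite{ES} treated points on curves of bounded degree. The recent preprint \cite{Cub} studies the cubic problem with no such assumption, by crossing numbers and arithmetic arguments. We do not use it.

Elekes also asked a combinatorial question. Write nine distinct vertices in a $3\times3$ array. The three rows and the three columns form a 3-uniform hypergraph, the \emph{tic-tac-toe}. Does it occur in every large triple system with $cn^2$ edges that is \emph{linear}, meaning that no two edges share two vertices? Gishboliner and Shapira \cite{GS} showed that the answer is no. Solymosi showed that it is yes for collinear triples between mutually avoiding sets.

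His proof applies the $(6,3)$ theorem of Ruzsa and Szemer\'edi \cite{RS} at two scales, first inside short blocks of consecutive points and then between blocks. We keep this plan, and the orderings of the points, from \cite{So}. Local use of the $(6,3)$ theorem in geometry goes back to \cite{So2}. Most of the work in \cite{So} lies in connecting the two scales. It takes three pruning steps, a random choice of pairs in two of the sets, a separate argument that the pairs in the third set are close, and a greedy choice of disjoint pairs. All of these are replaced here by Lemma \ref{product}, which treats the three sets alike. The count of diagonals in its proof is a known way to bound antichains; Engel, Mitsis and Pelekis \cite{EMP} use it to bound their dimension.

Jamison \cite{Ja} proved that $n$ points with no three collinear and only $n$ directions form an affine image of a regular polygon. In particular, they lie on a conic. For the density version, Solymosi finds two conics and then proves them equal with a theorem from \cite{ES}. In Section \ref{directions} we observe that his first conic already passes through both ends of the relevant pairs, so that the second stage can be omitted.

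\section{Tic-tac-toe among collinear triples}

Three pointsets are \emph{mutually avoiding} if a line through two points of any one of them misses the convex hull of each of the other two.

\begin{theorem}[{Solymosi \cite[Theorem 5]{So}, density form}]\label{main}
For every $\delta>0$ there is an $n_0$ with the following property. Let $A,B,C$ be mutually avoiding planar sets of $n\ge n_0$ points each, and let $T\subset A\times B\times C$ be any set of at least $\delta n^2$ collinear triples. Then $T$ contains a tic-tac-toe.
\end{theorem}

We write $[n]=\{0,\dots,n-1\}$, and $e_1,e_2,e_3$ for the unit vectors of $\mathbb Z^3$. An \emph{antichain} is a set of triples with no two distinct members $t,t'$ such that $t\le t'$ in all three coordinates. Two members of an antichain cannot agree in two coordinates. So an antichain is a linear tripartite hypergraph, and an antichain in $[n]^3$ has at most $n^2$ members. For vectors in the plane, $u\wedge v$ is their determinant.

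The only outside result we need is the $(6,3)$ theorem.

\begin{theorem}[Ruzsa--Szemer\'edi \cite{RS}]\label{RSz}
For every $\varepsilon>0$ there is a positive integer $\nu(\varepsilon)$ with the following property. Let $N\ge\nu(\varepsilon)$, and let $S\subset[N]^3$ consist of at least $\varepsilon N^2$ triples, no two agreeing in two coordinates. Then $S$ contains a \emph{triangle}
\[
u+d_1e_1,\quad u+d_2e_2,\quad u+d_3e_3\qquad(u\in[N]^3,\ d_1d_2d_3\ne0).
\]
\end{theorem}

The usual statement gives three edges on six vertices. By linearity, these edges meet pairwise in three distinct vertices. Those vertices lie in different classes, and they are the coordinates of $u$.

\subsection{Proof of Theorem \ref{main}}

\subsubsection{The triples form an antichain}

One of the three sets supplies the middle point of at least a third of the triples. Call it $B$, and keep only those triples. We may assume $n\ge2$.

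Order $A$ clockwise and $C$ anticlockwise as seen from a point of $B$. Order $B$ clockwise as seen from a point of $A$. By avoidance, each viewpoint lies outside the convex hull of the set it views, and on no line through two points of that set. Hence these are linear orders. They do not depend on the viewpoint, since all the viewpoints are on the same side of any such line. The orders identify $A\times B\times C$ with $[n]^3$.

\begin{lemma}\label{order}
The collinear triples with middle point in $B$ form an antichain.
\end{lemma}

\begin{proof}
Let $(a,b,c)\le(a',b',c')$ be two such triples. Draw the line through $a,b,c$ horizontally, with $a$ on the left. Viewing from $b$, we see that $a'=a$ or $a'$ is strictly above the line, and that $c'=c$ or $c'$ is strictly above the line. Viewing from $a$, we see that $b'=b$ or $b'$ is strictly below it. But $b'$ is strictly between $a'$ and $c'$. So all three points are on the line, and $(a',b',c')=(a,b,c)$.
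\end{proof}

\subsubsection{Finding a product}

\begin{lemma}\label{product}
Let $T\subset[n]^3$ be an antichain with $|T|\ge\varepsilon n^2$, where $\varepsilon>0$. Let $1\le M\le n$ be an integer and put $m=\lceil n/M\rceil$. Then there are antichains $P\subset[M]^3$ and $Q\subset[m]^3$ such that
\[
|P|\ge\frac{\varepsilon}{24}M^2,\qquad
|Q|\ge\frac{\varepsilon}{2^{M^3+3}}\,m^2,
\]
and $p+Mq\in T$ for all $p\in P$ and $q\in Q$.
\end{lemma}

\begin{proof}
Cut $[Mm]^3$ into cubes of side $M$. The \emph{pattern} of the cube $q\in[m]^3$ is the antichain
\[
T_q=\{p\in[M]^3:\ p+Mq\in T\}.
\]
For $k\ge1$, every point of the cube $q+(k,k,k)$ is larger than every point of the cube $q$. So each diagonal $q+\mathbb Z(1,1,1)$ has at most one nonempty pattern. At most $3m^2$ diagonals meet $[m]^3$, because each of them enters at a point with a zero coordinate.

Since $Mm\le2n$, we have $|T|\ge\varepsilon M^2m^2/4$. The cubes with $|T_q|<\varepsilon M^2/24$ hold at most $3m^2\cdot\varepsilon M^2/24=\varepsilon M^2m^2/8$ triples. No cube holds more than $M^2$, so at least $\varepsilon m^2/8$ cubes have $|T_q|\ge\varepsilon M^2/24$. There are at most $2^{M^3}$ patterns. Let $P$ be the most frequent pattern among these cubes, and let $Q=\{q:T_q=P\}$. The set $Q$ is an antichain because $T$ contains a translate of $MQ$.
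\end{proof}

\subsubsection{A triangle in each factor}

By Lemma \ref{order}, we may assume that $T\subset[n]^3$ is an antichain with $|T|\ge\varepsilon n^2$, where $\varepsilon=\delta/3$. Apply Lemma \ref{product} with $M=\nu(\varepsilon/24)$. If $n\ge M\,\nu(\varepsilon2^{-M^3-3})$, then Theorem \ref{RSz} gives a triangle $\{u+d_ie_i\}$ in $P$ and a triangle $\{v+h_je_j\}$ in $Q$. Therefore
\begin{equation}\label{nine}
(u+Mv)+d_ie_i+Mh_je_j\in T\qquad\text{for all } i,j\in\{1,2,3\}.
\end{equation}
Write $u+Mv=(a,b,c)$. Put $a'=a+d_1$ and $a''=a+Mh_1$, and define $b',b''$ and $c',c''$ in the same way in the other two coordinates. As $0<|d_i|<M\le|Mh_i|$, these are nine distinct vertices. The six triples in \eqref{nine} with $i\ne j$ are those in which one letter has one prime, another has two, and the third has none. They are the rows and columns of
\[
\begin{array}{c|c|c}
a & b' & c''\\ \hline
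c' & a'' & b\\ \hline
b'' & c & a'
\end{array}
\]
This proves Theorem \ref{main}. \qed

\medskip
The nine triples in \eqref{nine} together form the $(12,9)$ configuration of \cite{So}. After Lemma \ref{order} no geometry was used, so every large dense antichain contains a tic-tac-toe.

\section{Convex pointsets with few directions}\label{directions}

\begin{theorem}[{Solymosi \cite[Theorem 20]{So}}]\label{conic}
For all $c,D>0$ there are $\delta>0$ and $n_0$ with the following property. Let $E$ be a set of at least $cn^2$ pairs of vertices of a convex $n$-gon, where $n\ge n_0$. If the pairs in $E$ determine at most $Dn$ directions, then some conic contains both points of at least $\delta n^2$ pairs in $E$.
\end{theorem}

Such a conic contains at least $\sqrt\delta\,n$ vertices, so Theorem 15 of \cite{So} follows as well. The conic in the next lemma is the one computed in \cite[Section 4]{So}, and the use of two triples with many common neighbours also comes from there. The extra fact we use is that it passes through $a_1,a_2,a_3$.

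\begin{lemma}\label{locus}
Let $a_1a_2a_3$ and $a_1'a_2'a_3'$ be nondegenerate triangles in the plane, with $a_1a_2$ not parallel to $a_1'a_2'$. There is a conic through $a_1,a_2,a_3$ that contains every point $b$ for which some $b'$ satisfies
\[
F_s(b,b'):=(b-a_s)\wedge(b'-a_s')=0\qquad(s=1,2,3).
\]
\end{lemma}

\begin{proof}
The difference $F_1-F_s$ equals $(a_s-a_1)\wedge b'$ plus an affine function of $b$. The vectors $a_2-a_1$ and $a_3-a_1$ are independent. So for each $b$ the equations $F_1=F_2=F_3$ have a unique solution $b'=\varphi(b)$, and $\varphi$ is affine. The common value $F(b)=F_s(b,\varphi(b))$ is a polynomial of degree at most two. It vanishes at every point $b$ in question. It also vanishes at each $a_s$, because $F_s$ does.

Finally, $F$ is not identically zero. Take a third point $b$ on the line $a_1a_2$. If $F(b)=0$, then $\varphi(b)-a_1'$ and $\varphi(b)-a_2'$ are both multiples of $a_2-a_1$. Then so is $a_2'-a_1'$, contrary to the assumption.
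\end{proof}

\subsection{Proof of Theorem \ref{conic}}

Label the vertices $p_0,\dots,p_{n-1}$ anticlockwise. For $i<j$, let $\theta(i,j)\in[0,2\pi)$ be the argument of $p_j-p_i$, measured from $p_1-p_0$. By convexity, this vector turns anticlockwise when $i$ or $j$ increases, and its argument lies between those of the sides $p_ip_{i+1}$ and $p_{j-1}p_j$. So $\theta$ is strictly increasing in each variable.

On the pairs in $E$, the function $\theta$ takes at most $2Dn$ values. List them as $\theta_0>\theta_1>\cdots$. By monotonicity,
\[
T=\{(i,j,k):\ i<j,\ \{p_i,p_j\}\in E,\ \theta(i,j)=\theta_k\}
\]
is an antichain in $[N]^3$, where $N=\lceil2D\rceil n$. It has at least $\varepsilon N^2$ members, where $\varepsilon=c/\lceil2D\rceil^2$.

Apply Lemma \ref{product} with a fixed $M>48/\varepsilon$. We get $m\ge n/M$ and $|Q|\ge\beta m^2$, with $\beta=\beta(c,D)>0$. Since $|P|>2M$, the set $P$ contains three triples $(x_s,y,z_s)$ with the same $y$ and with $x_1<x_2<x_3$. For $(I,J,K)\in Q$ put
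\[
a_s(I)=p_{MI+x_s},\qquad b(J)=p_{MJ+y}.
\]
Then $\{a_s(I),b(J)\}\in E$, and the direction of this pair depends only on $K$ and $s$.

By Cauchy--Schwarz, at least $\beta^2m^3$ ordered pairs of members of $Q$ have the same last coordinate. Hence there is an $I'$ for which the set
\[
Q'=\{(I,J,K)\in Q:\ (I',J',K)\in Q\text{ for some }J'\}
\]
has at least $\beta^2m^2$ members. By the monotonicity of $\theta$, the chord $a_1(I)a_2(I)$ is parallel to $a_1(I')a_2(I')$ for at most two values of $I$, including $I'$ itself. Call any other $I$ \emph{rich} if it is the first coordinate of at least $\beta^2m/2$ members of $Q'$. For large $m$, the rich values account for at least $\beta^2m^2/2-2m\ge\beta^2m^2/4$ members.

For a rich $I$, apply Lemma \ref{locus} with $a_s=a_s(I)$ and $a_s'=a_s(I')$. It gives a conic $\Gamma_I$ through $a_1(I)$. This conic contains $b(J)$ whenever $(I,J,K)\in Q'$, as we may take $b'=b(J')$. Thus $\Gamma_I$ contains at least $\beta^2m/2$ of the points $b(J)$, of which there are at most $m$.

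No three of these points are collinear, so two different conics share at most four of them. Put $t=\lceil4/\beta^2\rceil$. For large $m$ there cannot be $t$ different conics $\Gamma_I$, as they would cover at least
\[
t\cdot\frac{\beta^2m}{2}-4\binom t2\ \ge\ 2m-2t^2\ >\ m
\]
of the points. So one conic equals $\Gamma_I$ for at least $\beta^2m^2/(4t)$ members $(I,J,K)$ of $Q'$. These members give distinct pairs $\{a_1(I),b(J)\}\in E$ on that conic. The theorem follows with $\delta=\beta^2/(4tM^2)$. \qed

\medskip
Each of the two proofs uses only three members of $P$. One can therefore apply the pigeonhole principle to those three members instead of the whole pattern, which replaces $2^{M^3}$ by $M^9$. In Theorem \ref{conic} this makes $\delta$ polynomial in $c$ and $1/\lceil2D\rceil$.

\section{Open problems}

\begin{enumerate}
\item Does Theorem \ref{main} hold with $n^{2-\gamma}$ triples for some $\gamma>0$? The antichain property alone cannot give this. Kong, Shangguan and Wang \cite[Section 2]{KSW} construct, with $p,d\to\infty$, linear systems of $p^{(2-o(1))d}$ triples $(x,y,z)\in(\mathbb F_p^d)^3$ with no tic-tac-toe. In these systems $z_j=x_j+y_j+g_j$, where $g_j$ depends only on the earlier coordinates of $x$ and $y$. Represent $x_j,y_j,g_j$ in $[p]$ and add them as integers. By linearity, a tic-tac-toe in the new system would reduce modulo $p$ to one in the old system. Order the vectors $x$ and $y$ lexicographically, and the vectors $z$ in the opposite order. Comparing two triples at the first index where $(x_j,y_j)$ differs shows that we have an antichain. It lies in $[n]^3$ with $n=(3p)^d$, and it has $n^{2-o(1)}$ members.

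\item Lemma \ref{order} uses an order on each of the three sets. Is there an equally short proof of Theorem \ref{main} when only two of the sets can be ordered in this way?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Cub} \emph{Collinear triples, cubic curves, and long lines}, preprint, arXiv:2612.21250 (2026).

\bibitem{ES} G. Elekes and E. Szab\'o, \emph{On triple lines and cubic curves: the orchard problem revisited}, arXiv:1302.5777.

\bibitem{EMP} K. Engel, T. Mitsis and C. Pelekis, \emph{A fractal perspective on optimal antichains and intersecting subsets of the unit $n$-cube}, arXiv:1707.04856.

\bibitem{GS} L. Gishboliner and A. Shapira, \emph{Constructing dense grid-free linear $3$-graphs}, arXiv:2010.14469.

\bibitem{GT} B. Green and T. Tao, \emph{On sets defining few ordinary lines}, Discrete Comput. Geom. 50 (2013), 409--468.

\bibitem{Ja} R. E. Jamison, \emph{Few slopes without collinearity}, Discrete Math. 60 (1986), 199--206.

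\bibitem{KSW} X. Kong, C. Shangguan and X. Wang, \emph{A near-quadratic lower bound for the Brown--Erd\H{o}s--S\'os $(9,6)$-problem}, arXiv:2611.05261.

\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, \emph{Triple systems with no six points carrying three triangles}, in: Combinatorics (Keszthely, 1976), Vol. II, Colloq. Math. Soc. J\'anos Bolyai 18, North-Holland, 1978, 939--945.

\bibitem{So2} J. Solymosi, \emph{Dense arrangements are locally very dense I}, arXiv:math/0504009.

\bibitem{So} J. Solymosi, \emph{On the structure of pointsets with many collinear triples}, arXiv:2206.00889.

\end{thebibliography}

\end{document}
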